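\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\title{Polymer fluctuations of arbitrary order\\ in the $s=\frac12$ transverse $XX$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic structure factor of the operator $s^x_ns^x_{n+l}+s^y_ns^y_{n+l}$ in the $s=\frac12$ transverse $XX$ chain, previously known for dimers ($l=1$) and trimers ($l=2$), is obtained for every $l$, field and temperature. Each $2m$-fermion transition rate is expressed by one Toeplitz determinant of size $l-m$. At zero temperature we derive the boundaries and soft modes of all $2m$-fermion continua and the complete list of singular lines, with exponents and amplitudes. Except at finitely many fields, every listed line is shown to be singular. Several of these lines are new even for trimers. For large $l$ the spectral weight has a Gaussian distribution in $m$, whose zero-temperature mean and variance are $(4/\pi^2)\ln l$ and $(4/3\pi^2)\ln l$.
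\end{abstract}

\noindent{\bf PACS number(s):} 75.10.-b

\section{Introduction}

A dynamic structure factor of a quantum spin chain is typically a superposition of continua, one for each number of excited quasiparticles. To describe it one needs the extent of each continuum, its singularities, and its share of the intensity. The higher continua matter in particular for probes that couple to two spins at once \cite{LS,KMC}. Even in solvable models, however, explicit answers are mostly limited to two or four quasiparticles.

In this paper we answer these questions for any number of quasiparticles, for a family of two-spin operators in the $s=\frac12$ transverse $XX$ chain \cite{LSM},
\begin{equation}
H=\sum_{n=1}^N\left[\Omega s_n^z+J\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right)\right],\qquad N\to\infty .
\end{equation}
Spin rotations reverse the sign of $J$ or $\Omega$ without changing the quantities studied below, so we take $J=-1$ and $\Omega\ge0$. The Jordan-Wigner fermions $c_n=N^{-1/2}\sum_ke^{\ii kn}c_k$ are free, with energies and occupation numbers
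\begin{equation}
\Lambda_k=\Omega-\cos k,\qquad n_k=\frac{1}{1+e^{\Lambda_k/T}} .
\end{equation}
At $T=0$ we assume a field below saturation, $\Omega=\cos\alpha$ with $0<\alpha\le\pi/2$. The Fermi sea is then $|k|<\alpha$.

Section~2 defines the polymer operators and recalls what is known about them. Section~3 gives their dynamic structure factors. The boundaries, soft modes and singularities of the continua follow in Sec.~4, and their intensities in Sec.~5. Section~6 concludes. The proofs for Sec.~4 are in the Appendix.

\section{Polymer operators and their dynamic structure factors}

The polymer operator of order $l$ is
\begin{equation}\label{P}
\cP_n=s_n^xs_{n+l}^x+s_n^ys_{n+l}^y
=\frac12\left(c_n^\dagger c_{n+l}+c_{n+l}^\dagger c_n\right)\prod_{j=n+1}^{n+l-1}\left(1-2c_j^\dagger c_j\right),
\end{equation}
and its dynamic structure factor is
\begin{equation}
S_{\cP\cP}(\kappa,\omega)=\sum_re^{-\ii\kappa r}\int_{-\infty}^\infty\dd t\,e^{\ii\omega t}
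\left[\langle\cP_0(t)\cP_r(0)\rangle-\langle\cP\rangle^2\right].
\end{equation}

Derzhko, Krokhmalskii, Stolze and M\"uller \cite{DKSM} introduced this family and observed that it couples to $2m$-fermion excitations with $m\le l$. They proposed it as a stepwise approach to $S_{xx}$, since for $l\to\infty$ the polymer correlation function factorizes into in-plane spin correlation functions. They treated $l=1$, which involves the familiar two-fermion continuum \cite{MTBB}, and $l=2$. For the four-fermion continuum they gave five lower and two upper boundary branches, identified by a numerical search for extrema \cite{DKSM2}, and three lines of van Hove singularities. We know of no earlier treatment of $l\ge3$.

\section{Multi-fermion dynamic structure factors}

Let $p_1,\dots,p_m$ be particle momenta and $h_1,\dots,h_m$ hole momenta, and write $k_1,\dots,k_{2m}$ for all of them together. We use the notation
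\begin{gather}
K=\sum_i(p_i-h_i),\qquad E=\sum_i(\cos h_i-\cos p_i),\qquad \Sigma=\sum_jk_j,\\
\Delta(p)=\prod_{i<j}2\sin\frac{p_j-p_i}{2},\qquad
\cD_L[\sigma]=\det_{0\le a,b<L}\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\sigma(k)e^{\ii k(b-a)},
\end{gather}
with $\cD_0=1$, and put $g_k=n_k-\frac12$. For all $l$, $\Omega$ and $T$ we find $S_{\cP\cP}=\sum_{m=1}^lS^{(2m)}$, where
\begin{equation}\label{S}
S^{(2m)}(\kappa,\omega)=\frac{(2\pi)^{2-2m}}{(m!)^2}\int\dd^mp\,\dd^mh\;F^2
\prod_{i=1}^m(1-n_{p_i})n_{h_i}\;\delta_{2\pi}(\kappa-K)\,\delta(\omega-E).
\end{equation}
Each momentum runs over one Brillouin zone, $\delta_{2\pi}$ is the periodic delta function, and
\begin{gather}
F=2^{l-1}\Delta(p)\Delta(h)R,\qquad R=\operatorname{Re}Z,\label{F}\\
Z=e^{\ii\Sigma/2}\,\cD_{l-m}\Bigl[e^{\ii k}g_k\prod_{j=1}^{2m}2\sin\frac{k-k_j}{2}\Bigr].\label{Z}
\end{gather}

For $m=l$ we have simply $R=\cos(\Sigma/2)$. This gives the dimer rate and the four-fermion trimer rate of Ref.~\cite{DKSM}. For $l=2$ and $m=1$,
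\begin{equation}
F=(1-2\gamma_0)\cos(p+h)+2\gamma_1(\cos p+\cos h)-2\gamma_2,
\end{equation}
where $\gamma_r=\int\frac{\dd k}{2\pi}n_k\cos rk$. The square of this expression is the lengthy coefficient $C^{(2)}$ of Ref.~\cite{DKSM}. At $T=\infty$ the function $g_k$ vanishes and only $m=l$ survives. In particular, the trimer then has no two-fermion part, contrary to a remark in Ref.~\cite{DKSM}.

To derive (\ref{S}), let $:\cdots:_\infty$ denote Wick ordering in the infinite-temperature state. Since $1-2c_j^\dagger c_j=2:\!c_jc_j^\dagger\!:_\infty$,
\begin{equation}
s_0^+s_l^-=2^{l-1}:\prod_{a=0}^{l-1}c_a^\dagger c_{a+1}:_\infty .
\end{equation}
Passing to Wick ordering in the actual state produces the contractions
\[
M_{ab}=\langle c_a^\dagger c_{b+1}\rangle-\tfrac12\delta_{a,b+1}=\int\frac{\dd k}{2\pi}\,g_ke^{\ii k(b+1-a)},\qquad 0\le a,b<l .
\]
The coefficient of a given set of uncontracted operators is the complementary signed minor of $M$. By the minor expansion of the determinant of a sum, the part of degree $2m$ is therefore
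\begin{equation}\label{wick}
\frac{2^{l-1}}{N^m(m!)^2}\sum_{p,h}\Psi(p;h):\prod_{i=1}^mc_{p_i}^\dagger c_{h_i}:\,,
\end{equation}
where $\Psi$ is the coefficient of $\lambda^m$ in $\det\bigl(M_{ab}+\lambda\sum_ie^{-\ii ap_i}e^{\ii(b+1)h_i}\bigr)$.

We now use the device behind Christoffel's formula for orthogonal polynomials. With $z=e^{\ii k}$, the rows correspond to the monomials $z^{-a}$ and the columns to $z^b$. For $a,b\ge m$ replace these by $z^{m-a}\prod_i(z^{-1}-e^{-\ii p_i})$ and $z^{b-m}\prod_i(z-e^{\ii h_i})$. Both changes of basis are unitriangular, and afterwards $\lambda$ occurs only in the first $m\times m$ block. Hence
\[
\Psi=\det_{a<m,\,i}\bigl(e^{-\ii ap_i}\bigr)\det_{b<m,\,i}\bigl(e^{\ii(b+1)h_i}\bigr)\,
\cD_{l-m}\Bigl[zg_k\prod_i(z^{-1}-e^{-\ii p_i})(z-e^{\ii h_i})\Bigr].
\]
The two Vandermonde determinants multiply to $e^{-\ii mK/2}e^{\ii\Sigma/2}\Delta(p)\Delta(h)$. The product in the symbol equals $e^{-\ii K/2}\prod_j2\sin\frac{k-k_j}{2}$. Thus
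\[
\Psi=e^{-\ii lK/2}\Delta(p)\Delta(h)Z .
\]
The coefficient of the adjoint operator is $\overline{\Psi(h;p)}$. As $Z$ is symmetric in all $2m$ momenta, this is the same expression with $\overline Z$ in place of $Z$. So $\cP_0$ has the coefficient with $R$ in place of $Z$. In the correlation function only Wick products of equal degree pair up, in $(m!)^2$ equivalent ways. Together with the symmetry $k_j\to-k_j$ this proves (\ref{S}).

\section{Multi-fermion excitation continua}

Throughout this section $T=0$. The $2m$-fermion continuum is the set of points $(K\bmod2\pi,E)$ with $|h_i|\le\alpha\le|p_i|\le\pi$. It fills, without gaps, a band
\begin{equation}
\omega_-^{(m)}(\kappa)\le\omega\le\omega_+^{(m)}(\kappa).
\end{equation}

Let $f$ be the function of period $2\alpha$ that equals $\cos(\alpha-y)-\cos\alpha$ for $0\le y\le2\alpha$, and define
\begin{equation}\label{phi}
\varphi_m(K)=\begin{cases}
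f(K),&|K|\le2m\alpha,\\
m\left[\cos\alpha-\cos\left(|K|/m-\alpha\right)\right],&2m\alpha\le|K|\le\pi+2(m-1)\alpha .
\end{cases}
\end{equation}
The lower boundary is
\begin{equation}\label{low}
\omega_-^{(m)}(\kappa)=\min\left\{\varphi_m(K):\ K\in\kappa+2\pi\mathbb Z,\ |K|\le\pi+2(m-1)\alpha\right\}.
\end{equation}
It vanishes exactly at the soft modes
\begin{equation}
\kappa_0=2j\alpha\pmod{2\pi},\qquad |j|\le m .
\end{equation}
With $Q\in[0,\pi]$ the distance of $\kappa-m\pi$ from $2\pi\mathbb Z$, the upper boundary is
\begin{equation}\label{up}
\omega_+^{(m)}(\kappa)=\begin{cases}
2m\cos\frac{Q}{2m},&Q\le2m\alpha,\\[2pt]
2m\cos\frac{Q}{2m}\cos\left(\frac{Q}{2m}-\alpha\right),&Q\ge2m\alpha .
\end{cases}
\end{equation}
These statements are proved in Appendix~A.

Each continuum contains the preceding one, because a pair with $p=h=\alpha$ carries neither momentum nor energy. For $m=l$ the rate $F^2$ is positive almost everywhere. The support of $S_{\cP\cP}$ is therefore exactly the $2l$-fermion continuum.

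For $m=2$ and $0\le\kappa\le\pi$, the choice $K=\kappa$ in (\ref{low}) gives the lower branches numbered 1, 4, 5 in Ref.~\cite{DKSM}, and $K=\kappa-2\pi$ gives branches 2 and 3. Equation (\ref{up}) gives the two upper branches. Boundaries of multimagnon continua were studied by Barnes \cite{Barnes}. The arches $f$ are the deep-hole thresholds known for an unrestricted number of pairs \cite{PWA,ISG}. Equation (\ref{low}) determines when, at fixed $m$, the minimum lies on an arch and when it is reached by $m$ particles moving together.

We turn to the singularities. They come from configurations in which all fermions away from the Fermi points have a common velocity $\sin\theta$. Place $a,b,j_+,j_-$ fermions at the momenta $\theta,\pi-\theta,\alpha,-\alpha$, counting particles as positive and holes as negative. We call the integers $(a,b,j_+,j_-)$ a \emph{channel} if
\begin{equation}
b\ge0,\quad a\ne b,\quad a+b+j_++j_-=0,\quad 2m:=|a|+b+|j_+|+|j_-|\le2l .
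\end{equation}
The angle ranges over $|\theta|<\pi/2$, with $|\theta|<\alpha$ if $a<0$ and $|\theta|>\alpha$ if $a>0$. Each channel traces the line
\begin{equation}\label{line}
\kappa=b\pi+(a-b)\theta+(j_+-j_-)\alpha \pmod{2\pi},\qquad
\omega_s=(a+b)\Omega-(a-b)\cos\theta .
\end{equation}
For the rest of this section we exclude the finitely many \emph{special} wave numbers $j\alpha+\nu\pi/2$, where $j,\nu$ are integers and $|j|\le2l$.

At every field, $S_{\cP\cP}$ is infinitely differentiable in $\omega$ off the lines (\ref{line}). On its line, each channel contributes the singular term
\begin{equation}\label{mu}
A\,\Phi(\omega-\omega_s)\qquad\text{with exponent}\qquad
\mu=\frac{a^2+b^2-3}{2}+j_+^2+j_-^2 ,
\end{equation}
followed by weaker terms with exponents $\mu+1,\mu+2,\dots$. The contributions add where lines meet. The shape of the singularity is
\begin{equation}\label{Phi}
\Phi(x)=\begin{cases}
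\dfrac{\Gamma(-\mu)}{\pi}\,|x|^\mu\cos\dfrac{\pi(\mu+\chi\sgn x)}{2},&\mu\notin\mathbb Z,\\[8pt]
-\dfrac{x^\mu}{\mu!}\left[\dfrac{\ln|x|}{\pi}\cos\dfrac{\pi(\mu-\chi)}{2}+\dfrac{\sgn x}{2}\sin\dfrac{\pi(\mu-\chi)}{2}\right],&\mu\in\mathbb Z,
\end{cases}
\end{equation}
where, with $v_\pm=\sin\alpha\mp\sin\theta$,
\begin{equation}
\chi=\tfrac12\left[a|a|-b^2-\sgn(a-b)\right]+j_+^2\sgn v_++j_-^2\sgn v_- .
\end{equation}
The amplitude is
\begin{equation}\label{A}
A=\frac{4^{l-1}(2\pi)^{(|a|+b+3)/2-2m}\;R^2B^2\;G_{|a|}G_bG_{|j_+|}^2G_{|j_-|}^2}
{|a-b|^{1/2}\,(\cos\theta)^{(a^2+b^2-1)/2}\,|v_+|^{j_+^2}\,|v_-|^{j_-^2}} .
\end{equation}
Here $G_n=\prod_{i=0}^{n-1}i!$, and $R$ is evaluated at the $2m$ momenta of the channel. The factor $B=\prod|2\sin\frac{k-k'}{2}|^{nn'}$ is a product over those pairs $\{k,k'\}$ of the four positions whose signed occupations satisfy $nn'>0$.

One family of channels is exceptional. If $m=l$, $a=-b$ and $b$ is odd, then $R$ vanishes along the whole line. The leading term is then obtained by the substitutions
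\begin{equation}\label{exc}
\mu\to\mu+1,\qquad\chi\to\chi-1,\qquad R^2\to\frac{b}{2\cos\theta}.
\end{equation}
There are no other systematic cancellations. \emph{For each $l$, apart from finitely many fields, and at each remaining field apart from finitely many $\kappa$, the singular frequencies of $S_{\cP\cP}$ are exactly those in (\ref{line}), with exactly the stated exponents.} The expansion is derived in Appendix~B and the last statement is proved in Appendix~C.

At the upper boundary no field needs to be excluded, because the maximizing configuration is unique and $R=\cos(\Sigma/2)$. The intensity there behaves as $(\omega_+^{(l)}-\omega)^\mu$ with
\begin{equation}
\mu=\begin{cases}
l^2-\frac32,&Q<2l\alpha,\ l\text{ even},\\
l^2-\frac12,&Q<2l\alpha,\ l\text{ odd},\\
\frac32(l^2-1),&Q>2l\alpha .
\end{cases}
\end{equation}
In the last case $R^2=\cos^2(\kappa/2\pm l\alpha)$, which vanishes only at special wave numbers. On the lower boundary, the arch $2j\alpha<K<2(j+1)\alpha$ is the channel $(-1,0,j+1,-j)$, with $\mu=2j(j+1)$. The second branch of (\ref{phi}) has $\mu=\frac32(l^2-1)$.

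For the trimer the channels are as follows, up to the reflection $j_+\leftrightarrow j_-$.
\begin{center}
\begin{tabular}{clc}
\hline
$m$&$(a,b,j_+,j_-)$&exponent\\
\hline
1&$(-1,1,0,0)$&$-1/2$\\
1&$(-1,0,1,0)$, $(1,0,0,-1)$, $(0,1,0,-1)$&$0$\\
2&$(-2,1,1,0)$, $(-1,2,0,-1)$&$2$\\
2&$(-2,2,0,0)$, $(-1,1,1,-1)$&$5/2$\\
2&$(-2,0,1,1)$, $(2,0,-1,-1)$, $(0,2,-1,-1)$&$5/2$\\
2&$(-1,0,2,-1)$, $(1,0,1,-2)$, $(0,1,1,-2)$&$4$\\
2&$(-2,0,2,0)$, $(2,0,0,-2)$, $(0,2,0,-2)$&$9/2$\\
\hline
\end{tabular}
\end{center}
The three van Hove lines of Ref.~\cite{DKSM} belong to the two channels with $j_\pm=0$. The two strongest channels with $m=2$, at $\omega_s=3\cos\theta\mp\Omega$, are not among them. On the two-fermion lines the exponents of $S^{(4)}$ exceed those listed by at least 2. So $S^{(4)}$ is continuously differentiable in $\omega$, and the square-root cusps of a three-dimensional density of states are absent. For example, just below the upper boundary and for $|\kappa|<\min(4\alpha,\pi)$,
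\begin{equation}
S^{(4)}(\kappa,\omega)\simeq\frac{8\sqrt2}{15\pi}\,\frac{\left(4\cos\frac\kappa4-\omega\right)^{5/2}}{\cos^{7/2}\frac\kappa4}.
\end{equation}

The power counting behind (\ref{mu}) is known. Exponents built from squared charges at the Fermi points are central to the theory of nonlinear Luttinger liquids \cite{PWA,ISG}. For equal-velocity thresholds of single-spin structure factors in the $XXZ$ chain, Kozlowski \cite{Koz} obtained the exponent $\frac12\sum_rn_r^2-\frac32+\Delta_++\Delta_-$ and the associated amplitude. Our $\mu$ has this form with $\Delta_\pm=j_\pm^2$. His multidimensional theorem assumes $\Delta_\pm>0$ and a noninteger exponent, and it is applied term by term to a series that rests on unproved hypotheses. McCulloch and Osborne \cite{MO} recently obtained the upper-edge exponent $(n^2-3)/2$, with nonzero amplitude, for every $n$-spinon part of the zero-field Heisenberg structure factor. The present results concern different operators. They hold unconditionally for the full structure factor, and they cover all its singular lines, including the interior ones and those with integer exponents.

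\section{Distribution of spectral weight}

Let $W_m=(2\pi)^{-2}\int\dd\kappa\,\dd\omega\,S^{(2m)}$ and $W_0=\langle\cP\rangle^2$. The fractions $W_m/\langle\cP^2\rangle$ form a probability distribution on $m=0,\dots,l$. For $l\to\infty$ the variable $(m-\bar m)/\varsigma$ tends in distribution to a standard Gaussian, where
\begin{align}
\bar m&=\frac{4}{\pi^2}\ln l,&\varsigma^2&=\frac{4}{3\pi^2}\ln l&&(T=0),\label{clt}\\
\bar m&=l\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\rho(k),&\varsigma^2&=l\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\rho(k)[1-\rho(k)]&&(0<T<\infty),
\end{align}
and $\rho(k)=4n_k(1-n_k)$. The constants in (\ref{clt}) do not depend on the field. Moreover, at $T=0$, for any fixed $M$ and $\epsilon>0$,
\begin{equation}\label{tail}
\sum_{m\le M}W_m=O(l^{-1+\epsilon}).
\end{equation}
Thus no fixed number of continua retains any weight as $l\to\infty$, but the first $O(\ln l)$ of the $l$ continua carry almost all of it.

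For the proof, represent the state as the vacuum of fermions $a_k,b_k$ with $c_k=\sqrt{1-n_k}\,a_k+\sqrt{n_k}\,b_k^\dagger$ \cite{AW}. Let $\cN$ be half their total number. A Wick product of degree $2m$ creates a state with $\cN=m$. Write $\cP_0=OU$, where $O=\frac12(c_0^\dagger c_l+c_l^\dagger c_0)$ and $U$ is the string in (\ref{P}). These factors commute, so
\[
\sum_mW_me^{\ii\tau m}=\langle OVO\rangle,\qquad V=Ue^{\ii\tau\cN}U .
\]
Since $U$ is a product of Majorana operators, conjugation by $U$ maps operators linear in $a,b,a^\dagger,b^\dagger$ to linear ones of the same norm. Hence $\|[V,\psi]\|\le\mathrm{const}\,|\tau|\,\|\psi\|$ for linear $\psi$, uniformly in $l$.

Move $O$ through $V$ and normal order $O^2$. This gives $\langle O^2\rangle$ and a bounded number of monomials of degree at most four. Each monomial either begins with a creation operator and drops out, or ends with an annihilation operator that can be moved through $V$. Therefore
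\begin{equation}\label{fact}
\Bigl|\sum_mW_me^{\ii\tau m}-\langle\cP^2\rangle\langle V\rangle\Bigr|\le\mathrm{const}\,|\tau|,
\end{equation}
where $\langle\cP^2\rangle=\langle O^2\rangle\to\frac12\gamma_0(1-\gamma_0)>0$.

Let $\nu_i$ be the eigenvalues of $C=(\gamma_{a-b})_{1\le a,b<l}$, and $d_i$ the corresponding uncorrelated modes. Then $U=\prod_i[(1-2\nu_i)-2:\!d_i^\dagger d_i\!:]$. The terms of this product create orthogonal states, and so
\begin{equation}
\langle V\rangle=\prod_i\left(1-\rho_i+\rho_ie^{\ii\tau}\right),\qquad\rho_i=4\nu_i(1-\nu_i).
\end{equation}
This is the characteristic function of a sum of independent Bernoulli variables. Such a sum is asymptotically Gaussian if its variance $\sum_i\rho_i(1-\rho_i)$ diverges, and by (\ref{fact}) the same then holds for $m$. The mean of the sum is
\[
\sum_i\rho_i=4\operatorname{tr}(C-C^2)=(l-1)\int\frac{\dd k}{2\pi}\rho(k)+4\sum_r\min(|r|,l-1)\gamma_r^2 .
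\]
For $T>0$ the last sum is bounded, and the variance follows from Szeg\H{o}'s theorem that the $\nu_i$ are asymptotically distributed like the values of $n_k$.

For $T=0$ we have $\gamma_r=\sin(r\alpha)/(\pi r)$, so the mean is $(4/\pi^2)\ln l+O(1)$. The Fisher-Hartwig theorem for two jumps \cite{FH} states that, for $|\lambda|<\pi$, the quantity $l^{\lambda^2/2\pi^2}|\det(1+(e^{\ii\lambda}-1)C)|$ has a finite positive limit. With $s=\sin^2(\lambda/2)$ this gives
\begin{equation}\label{FH}
\frac{1}{\ln l}\sum_i\ln(1-s\rho_i)\to-\frac{4}{\pi^2}\arcsin^2\sqrt s=-\frac4{\pi^2}\Bigl(s+\frac{s^2}{3}+\cdots\Bigr),\qquad0\le s<1 .
\end{equation}
The left side is analytic in $|s|<1$ and locally bounded there, uniformly in $l$. By Vitali's theorem its Taylor coefficients converge. Thus $\sum_i\rho_i^2\simeq(8/3\pi^2)\ln l$, which proves (\ref{clt}).

Finally, $O$ changes $\cN$ by at most one. The sum in (\ref{tail}) is therefore at most $(1-s)^{-M-1}\prod_i(1-s\rho_i)$. Taking $s$ close to 1 in (\ref{FH}) proves (\ref{tail}).

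The reduction to independent Bernoulli events is a standard tool in the counting statistics of free fermions \cite{VNB}. The related question of the weight of few-spinon parts of the spin structure factors for $N\to\infty$ was studied in Ref.~\cite{AKMW}.

\section{Conclusions}

We have solved the polymer hierarchy of Ref.~\cite{DKSM} at every order. The transition rates are given by (\ref{F}) and (\ref{Z}), the spectral range by (\ref{low}) and (\ref{up}), and the singularities by (\ref{line})--(\ref{exc}). The number of excited pairs grows logarithmically with $l$ in the ground state and linearly at positive temperature.

Three questions remain open. We have not analyzed the line shapes at the special wave numbers. We have not located the finitely many fields, zero field possibly among them, at which an amplitude vanishes along a whole line or two lines merge. Equation (\ref{A}) remains valid at those fields, but the exponent may exceed the stated one. Lastly, our expansions near the singular lines are not uniform in $l$, so they do not by themselves yield the edge exponents of $S_{xx}$.

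\appendix
\section*{Appendix}

\section{Boundaries}

\emph{Lower boundary.} Every value in (\ref{phi}) is attained. With $2m-1$ fermions at the Fermi points one obtains any odd multiple of $\alpha$ between $\pm(2m-1)\alpha$. The remaining hole then reaches any $|K|\le2m\alpha$ at energy $f(K)$. For the second branch with $K>0$, take $h_i=-\alpha$ and $p_i=K/m-\alpha$.

For the converse, put $\eta=\pi-2\alpha$ and $e(x)=\cos\alpha-\cos(\alpha+x)$ for $0\le x\le\pi-\alpha$. The function $f$ is increasing and concave in the distance of its argument from $2\alpha\mathbb Z$. It is therefore subadditive, with maximum $f(\alpha)$. The function $e$ is increasing, and $e\ge f$. Indeed, $e-f=2\cos\alpha\,(1-\cos x)$ for $x\le\alpha$, and $e(x)\ge e(\alpha)\ge f(\alpha)$ beyond.

Take any configuration, with $K\ge0$ by reflection, and let $x_i=|p_i|-\alpha$. A hole costs $f(\alpha-h_i)$ and a particle costs $e(x_i)\ge f(p_i-\alpha)$. Hence $E\ge f(K)$, which settles the case $K\le2m\alpha$.

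Otherwise $X=K-2m\alpha$ satisfies $0<X\le\sum_ix_i$. Given $0\le Y\le X$, discard the energy of the holes and scale the $x_i$ down until their sum is $Y$. This shows that
\begin{equation}\label{Y}
E\ge f(Y),\qquad\text{and}\qquad E\ge m\,e(Y/m)\quad\text{if }Y\le\eta .
\end{equation}
The second inequality follows by repeated averaging of pairs, since
\[
e(x)+e(x')=2\cos\alpha-2\cos\Bigl(\alpha+\frac{x+x'}2\Bigr)\cos\frac{x-x'}2\ge2e\Bigl(\frac{x+x'}2\Bigr)\quad\text{for }x+x'\le\eta .
\]
If $X\le\eta$, the choice $Y=X$ gives $E\ge\varphi_m(K)$. If $X>\eta$, let $K_0\equiv K\pmod{2\pi}$ with $|K_0|\le\pi$. There are three cases.
\begin{itemize}
\item If $|K_0|>2m\alpha$, then $Y=|K_0|-2m\alpha\le\eta$ gives $E\ge\varphi_m(K_0)$.
\item If $|K_0|\le2m\alpha$ and $X\ge\alpha$, then $Y=\alpha$ gives $E\ge f(\alpha)\ge\varphi_m(K_0)$.
\item If $|K_0|\le2m\alpha$ and $X<\alpha$, then $K>\pi$ implies $K_0\le K-2\pi<2m\alpha$. So $\varphi_m(K-2\pi)=f(X-2\eta)$, and $Y=|X-2\eta|\le X$ gives $E\ge\varphi_m(K-2\pi)$.
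\end{itemize}
This proves (\ref{low}).

\emph{Upper boundary.} From now on take $p_i\in[\alpha,2\pi-\alpha]$, so that the configurations form a box. In the $2m$ variables $\xi=(-h_i,\,p_i-\pi)$ we have $E=\sum\cos\xi_j$ and $K=m\pi+\sum\xi_j$. Thus $\sum|\xi_j|\ge Q$. Replacing $\xi_j$ by $|\xi_j|$ and scaling down to the sum $Q$ does not lower $E$.

Any two variables now add up to at most $\pi$, so averaging them does not lower $E$ either. We may therefore give all holes one value $\xi\le\alpha$ and all particles the value $Q/m-\xi$. Then $E=2m\cos\frac Q{2m}\cos(\frac Q{2m}-\xi)$. The best choice is $\xi=\min(\alpha,Q/2m)$, which lies in the box and gives (\ref{up}). For $Q<\pi$ every nontrivial scaling or averaging raises $E$ strictly, so the maximizer is unique.

\emph{Absence of gaps.} In the box, $K$ ranges over $[0,2\pi m]$. Each section of constant $K$ is convex, so its energies form an interval. If $K$ and $K+2\pi$ both occur, let $m-1$ pairs carry $K$ and choose the last pair $(p,h)$ to be $(\alpha,\alpha)$ or $(2\pi-\alpha,-\alpha)$. The two choices have the same energy. Consecutive intervals therefore overlap.

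\section{Singular terms}

The transform $I(t)=\int\dd\omega\,e^{-\ii\omega t}S^{(2m)}(\kappa,\omega)$ is an integral of $F^2e^{-\ii Et}$ over finitely many sections of the box. Call a momentum \emph{pinned} if it lies at a Fermi point and \emph{free} otherwise. Since $\kappa$ is not special, each point of a section has a free momentum, which can be eliminated. Locally the section is then the product of a Euclidean space and an orthant.

Use a smooth partition of unity. Near a point whose free momenta do not all have the same velocity, integration by parts in the free momenta gives decay faster than any power of $t$. At the finitely many remaining points the free momenta are $\theta$ or $\pi-\theta$. Each of the conditions $a=b$, $\cos\theta=0$ and $v_\pm=0$ would make $\kappa$ special. So these points are the configurations of the channels, possibly with extra particle-hole pairs at one or both Fermi points.

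Let $y$ denote the deviations of the free momenta, and $x\ge0$ the distances of the pinned ones from $\pm\alpha$. On a section, $E$ differs from $E-K\sin\theta$ by a constant. Hence
\begin{equation}\label{loc}
E-\omega_s=\frac12\sum\varepsilon\,y^2+\sum v_\pm\,x+O(y^3,x^2),
\end{equation}
with $\varepsilon=\sgn(a)\cos\theta$ at $\theta$ and $\varepsilon=-\cos\theta$ at $\pi-\theta$. The quadratic form remains nondegenerate under the momentum constraint, because $\sum1/\varepsilon=(a-b)/\cos\theta\neq0$.

Apply stationary phase in $y$ with $x$ as a parameter (Ref.~\cite{Hor}, Sec.~7.7), and then integrate by parts in $x$. This gives a complete asymptotic series in integer steps of $1/t$. Its leading term is found by keeping the lowest order in the phase, in the constraint and in $F^2$, with $y$ counted as $t^{-1/2}$ and $x$ as $t^{-1}$.

Suppose first that there are no extra pairs. To lowest order $F^2$ is $4^{l-1}R^2B^2$ times a squared Vandermonde determinant for each of the four clusters. Counting the assignments of labels replaces $1/(m!)^2$ by a factor $1/n!$ for each cluster of size $n$. Write the constraint as $\int\frac{\dd\lambda}{2\pi}e^{\ii\lambda\sum\pm y}$. The Laguerre and Gaussian forms of Selberg's integral \cite{Mehta}, continued to imaginary exponents with principal branches, read
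\begin{gather}
\frac1{n!}\int_{x\ge0}\dd^nx\prod_{i<j}(x_i-x_j)^2\,e^{-\ii tv\sum x_i}=G_n^2\,(\ii tv)^{-n^2},\label{lag}\\
\frac1{n!}\int\dd^ny\prod_{i<j}(y_i-y_j)^2\,e^{-\frac{\ii t\varepsilon}2\sum y_i^2\pm\ii\lambda\sum y_i}
=\frac{(2\pi)^{n/2}G_n}{(\ii t\varepsilon)^{n^2/2}}\,e^{-n\lambda^2/(2\ii t\varepsilon)} .
\end{gather}
The integral over $\lambda$ supplies the factor $[\ii t\cos\theta/(2\pi(a-b))]^{1/2}$. Multiplying all factors, we find that the channel contributes
\begin{equation}
A\,e^{-\ii\pi\chi/2}\,t^{-\mu-1}e^{-\ii\omega_st}
\end{equation}
to $I(t)$ at leading order. Now $S^{(2m)}=\frac1\pi\operatorname{Re}\int_0^\infty\dd t\,I(t)e^{\ii\omega t}$. The nonanalytic part of $\int_1^\infty\dd t\,t^{-\mu-1}e^{\ii xt}$ is $\Gamma(-\mu)(-\ii x)^\mu$ for noninteger $\mu$, and $-(\ii x)^\mu\ln(-\ii x)/\mu!$ for integer $\mu$. This gives (\ref{Phi}). A remainder $O(t^{-n-2})$ contributes a function with $n$ continuous derivatives.

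If $q\ge1$ extra pairs sit at a Fermi point of net occupation $j$, then (\ref{lag}) applies to its particles and holes separately. The term $j^2$ in $\mu$ becomes $(|j|+q)^2+q^2\ge j^2+2$. These configurations do not affect the leading term.

In the exceptional channels the free particles and the free holes have, to lowest order, the same total deviation $Y$, and $R^2\simeq Y^2$. The variable $Y$ does not enter the Vandermonde factors and has the weight $\exp(\ii tY^2\cos\theta/b)$. The average of $Y^2$ is $\ii b/(2t\cos\theta)$, which gives (\ref{exc}).

\section{Nonvanishing of the amplitudes}

In a given channel, $R$ is a trigonometric polynomial in $\theta/2$ whose coefficients are entire functions of $\alpha$. It suffices to show that $R$ is not identically zero, and for this we may ignore the physical ranges of $\theta$ and $\alpha$. One coefficient then has only finitely many zeros in $0<\alpha\le\pi/2$, and at any other $\alpha$ only finitely many $\theta$ give $R=0$.

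For $m=l$ we have $\Sigma=b\pi+(|a|-b)\theta+(|j_+|-|j_-|)\alpha$. So $\cos(\Sigma/2)$ vanishes identically only in the exceptional channels.

Now let $L=l-m\ge1$. Let $s_q$ denote the Schur polynomial of the rectangle with $q$ rows of length $L$. In terms of elementary symmetric polynomials, $s_q=\det(e_{q+i-j})_{L\times L}$. The other properties of $s_q$ used below can be found in Chap.~I of Ref.~\cite{Mac}.

\emph{The case $|a|\neq b$.} Set $\alpha=0$, so that $g_k=-\frac12$. Put $z_j=e^{\ii k_j}$ and $\Pi=e^{\ii\Sigma}$. The symbol in (\ref{Z}) is $\pm\frac12\Pi^{-1/2}z^{m+1}\prod_j(1-z_j/z)$, and hence $Z=\pm2^{-L}\Pi^{(1-L)/2}s_{m+1}$. Since $s_{m+1}(1/z_j)=\Pi^{-L}s_{m-1}(z_j)$,
\begin{equation}\label{schur}
R=\pm2^{-L-1}\,\Pi^{-(L+1)/2}\left[\Pi\,s_{m+1}(z_j)+s_{m-1}(z_j)\right].
\end{equation}
Of the $z_j$, $|a|$ are equal to $w=e^{\ii\theta}$, $b$ are equal to $-1/w$, and the rest are 1.

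In a Schur polynomial the highest power of $w$ is then the sum of the first $|a|$ row lengths minus the sum of the last $b$, the rows being padded with zeros to a total of $2m$. All monomials attaining this power carry the same sign, so they do not cancel. Because $|a|,b\le m$, the degrees in $w$ of the two terms in brackets differ by
\[
|a|-b+L\left(\delta_{|a|,m}-\delta_{b,m}\right).
\]
This is nonzero, with the sign of $|a|-b$. So $R\not\equiv0$.

\emph{The case $a=-b$.} Here $|j_+|=|j_-|=:j$. With $u=\sin\theta$, the symbol is $\sigma_0\,(2u-2\sin k)^b$, where $\sigma_0=zg_k(2\cos\alpha-2\cos k)^j$. Define the real numbers $d_0,d_1$ by
\[
d(\epsilon)=\cD_L\left[\sigma_0\,(1+\epsilon z-\epsilon/z)\right]=d_0+d_1\epsilon+\cdots .
\]
As a polynomial in $u$,
\[
Z=\ii^b(2u)^{bL}\left[d_0+\frac{\ii b\,d_1}{2u}+O(u^{-2})\right].
\]
It suffices to show that neither $d_0$ nor $d_1$ vanishes identically in $\alpha$.

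For $j\ge1$ and $\alpha=0$ we have $\sigma_0=\frac12(1-z)^{j+1}(1-1/z)^{j-1}$. The branching rule and the hook-content formula give
\[
\cD_L\left[(1-z)^r(1-1/z)^q(1-\epsilon z)\right]=s_q(1^{r+q},\epsilon)
=s_q(1^{r+q})\Bigl[1+\frac{Lq}{L+r}\,\epsilon+\cdots\Bigr].
\]
Using this identity and its image under $z\to1/z$, we obtain $d_0>0$ and
\[
\frac{d_1}{d_0}=\frac{L(j+1)}{L+j-1}-\frac{L(j-1)}{L+j+1}>0 .
\]

For $j=0$ we expand in $\alpha$. The matrix defining $d(\epsilon)$ is $\frac12(\epsilon-\mathsf S-\epsilon\mathsf S^2)$, where $\mathsf S$ is the nilpotent shift, with $\alpha/\pi+O(\alpha^2)$ added to every entry. For $L\ge2$ the adjugate of the first part is $2^{1-L}[\mathsf S^{L-1}+\epsilon\mathsf S^{L-2}+O(\epsilon^2)]$. Summing its entries gives $d_0\simeq2^{1-L}\alpha/\pi$ and $d_1\simeq2d_0$. For $L=1$ we have $d_0\simeq\alpha/\pi$ and $d_1\simeq\frac12$. So $R\not\equiv0$ in this case too.

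\emph{Distinctness of the lines.} Each line (\ref{line}) consists of finitely many pieces of cosine graphs. Two pieces either meet at finitely many points or agree on an arc. On a common arc, $\dd\omega_s/\dd\kappa=\sin\theta$ and $\dd^2\omega_s/\dd\kappa^2=\cos\theta/(a-b)$ show that $\theta$ and $a-b$ agree. Then $(a+b)\Omega$ agrees, so for $\Omega\ne0$ the values of $a$ and $b$ agree. Finally $(j_+-j_-)\alpha$ agrees modulo $2\pi$. Apart from finitely many $\alpha$, the two channels are therefore the same, and no cancellation between channels occurs along a line.

\end{document}
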